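\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[$q$-Analogs of finitely dependent processes]{$q$-Analogs of Finitely
Dependent Processes and a Criterion for Block Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely dependent processes on a finite alphabet are
block factors of an i.i.d.\ sequence, up to an arbitrarily small amount of
noise. We also construct one-dependent processes on two symbols that are not
block factors of any length.
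\end{abstract}

\maketitle

\section{Introduction}

Bergeron and Zabrocki \cite{BZ} grow a non-commutative symmetric function
with two operators, one that concatenates and one that attaches. They obtain
analogs of the Hall-Littlewood and Macdonald functions by mixing the two with
coefficients chosen separately at each position. Two features of their
construction have parallels here. The change of basis is a tensor product with one
small matrix for each position, so it can be inverted one position at a time.
Also, at a position where the two operators receive equal coefficients, the
function breaks into a product.

Both features have a meaning in probability. A non-negative specialization of
the ribbon basis is the law of a one-dependent sequence of $0$s and $1$s.
Mixing the two operators adds noise to the sequence, and the factorization
says that an erased symbol separates it into independent pieces. We use independent
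noise, on an arbitrary finite alphabet, to study a problem that goes
back to Ibragimov and Linnik \cite{IL}: which finitely dependent stationary
processes are block factors, that is, functions of a sliding window of
independent random variables?

Most of what is known consists of counterexamples. Aaronson, Gilat, Keane and
de Valk \cite{AGKV} found one-dependent processes on two symbols that are not
$2$-block factors (see also \cite{AGK,Ma,V2}). Burton, Goulet and Meester
\cite{BGM} found a one-dependent hidden Markov process that is not a block
factor of any length, and the colorings of Holroyd and Liggett \cite{HL} are
further examples. These use more than two symbols, and as far as we know no
one-dependent process on two symbols was known to fail for every length.
Positive results have concerned special families, such as Gaussian processes
\cite{IL}, one-dependent Markov chains with at most four states \cite{AGK} and
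one-dependent trigonometric determinantal processes \cite{Br}. Spinka
\cite{Sp} showed that every finitely dependent process is a factor with a
window of finite but random size. A recent account is in \cite{CT}.

Say that a process is of \emph{Hilbert-Schmidt type} if its word
probabilities are matrix coefficients
$\ip{\xi}{D_{w_1}\cdots D_{w_n}\eta}$ of operators whose sufficiently long
products are Hilbert-Schmidt. No positivity is asked of the operators. Say
that it is \emph{regular} if its conditional probabilities are bounded below
and a long observed word screens its two sides from each other (Section
\ref{words}). Let $X^q$ be obtained from $X$ by keeping each symbol with
probability $q$ and resampling it uniformly otherwise. Finitely dependent
processes on a finite alphabet have the following properties.

\vskip .1in
\noindent
1. (Theorem \ref{main}) A regular process is a block factor if and only if it
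is of Hilbert-Schmidt type.

\vskip .1in
\noindent
2. (Corollary \ref{noise}) For every process $X$ and every $0<q<1$, the
process $X^q$ is a block factor if and only if $X$ is of Hilbert-Schmidt
type. In particular any amount of noise turns the examples of \cite{AGKV} and
\cite{BGM} into block factors.

\vskip .1in
\noindent
3. (Corollary \ref{det}) A stationary determinantal process whose symbol is a
trigonometric polynomial with values in $(0,1)$ is a block factor, whatever
the degree.

\vskip .1in
For one-dependent processes on two symbols the criterion can be read from a
single power series.

\vskip .1in
\noindent
4. (Theorem \ref{binary}) Such a process is of Hilbert-Schmidt type if and
only if $\sum_n \Pr(X_1=\cdots=X_n=1)z^n$ is a meromorphic function of finite
order.

\vskip .1in
\noindent
5. (Proposition \ref{qtheta}) For small $q$, the series
\begin{equation*}
\frac{1+x}{1-x}\left(\frac{1+qx}{1-qx}\right)^{\theta}
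\end{equation*}
defines a regular one-dependent process on two symbols. It is a block factor
if and only if $\theta$ is an integer.

\vskip .1in
The main step is to run the noise backwards. We invert it at every
position, passing to a parameter slightly larger than $1$, and recover the
process by erasing symbols at random. The erasures can be exactly independent
and still break all local symmetry among the symbols that survive. This lets
a local rule cut the line into pieces of bounded length, which is otherwise
impossible for a block factor \cite{HL,HSW}.

Several ingredients are borrowed. The link between ribbons and one-dependence
is in \cite{BDF,PP}, Hilbert space representations of finitely dependent
processes are in \cite{V1}, and integral operators are used for sliding
windows in \cite{EKP}. Sampling independent blocks and then filling the gaps
is the method of \cite{Sp}, and choosing markers greedily from a coloring is
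standard \cite{HSW}. We also use a compactness estimate in the manner of
\cite{IM}, an exchange of tails as in \cite{KM}, and the induction on ratios
familiar from the local lemma \cite{SS}.

Regularity cannot simply be omitted from the first statement, as the example
of \cite{BGM} shows. We do not characterize the block factors that are not
regular, and we do not determine the least block length. We also do not know
whether the colorings of \cite{HL} are of Hilbert-Schmidt type.

\section{Notation for words, processes, operators and NC-symmetric functions}

\subsection{Words and processes}\label{words}

Let $\A$ be an alphabet with $d\geq2$ letters. A \emph{process} is a
stationary sequence $X=(X_i)_{i\in\Z}$ with values in $\A$. For a word $w$ of
length $|w|=n$ we write $P(w)=\Pr(X_1\cdots X_n=w)$, and $P(\emptyset)=1$. The
process is \emph{$k$-dependent} if
\begin{equation}\label{kdep}
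\sum_{|c|=k}P(ucv)=P(u)P(v)
\end{equation}
for all words $u,v$. It is \emph{finitely dependent} if this holds for some
$k\geq1$. It is an \emph{$r$-block factor} if it has the law of
$(f(U_{i+1},\ldots,U_{i+r}))_{i\in\Z}$ with $f$ measurable and the $U_i$
independent and uniform on $[0,1]$. A \emph{block factor} is an $r$-block
factor for some $r$.

We call $X$ \emph{regular} if it satisfies two conditions.

\vskip .1in
\noindent
(R1) There is $\delta>0$ with $P(uav)\geq\delta\sum_{b\in\A}P(ubv)$ for all
letters $a$ and all words $u,v$, possibly empty.

\vskip .1in
\noindent
(R2) For each pair of words $u,v$,
\begin{equation*}
\lim_{n\to\infty}\ \max_{|w|=n}\left|\frac{P(uwv)}{P(w)}-
\frac{P(uw)}{P(w)}\frac{P(wv)}{P(w)}\right|=0 .
\end{equation*}

Condition (R1) is the usual finite energy condition. It gives $P(w)>0$ and
$P(aw),P(wa)\geq\delta P(w)$. If $X$ is also $k$-dependent, then applying it
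to each letter of $c$ gives
\begin{equation}\label{gap}
P(ucv)\geq\delta^kP(u)P(v)\qquad\text{for }|c|=k.
\end{equation}

\subsection{Operators}\label{ops}

Hilbert spaces are real and separable, and a subset is \emph{total} if its
span is dense. We write $x\otimes y$ for the operator $z\mapsto\ip{y}{z}x$.
The operator, Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$
and $\|\cdot\|_1$. We use the following facts from \cite{Si}.

We have $\|AB\|_1\leq\|A\|_2\|B\|_2$. A product of at least $p/2$ operators
of the Schatten class $S_p$ is Hilbert-Schmidt. A trace class operator $C$ is
a sum $\sum_j s_j\,x_j\otimes y_j$ with $s_j>0$ and $\sum_js_j=\|C\|_1$, where
the $x_j$ and $y_j$ are unit vectors in the ranges of $C$ and $C^*$. The
Fredholm determinant is analytic on the complexified trace class and
satisfies $|\det(1+C)|\leq e^{\|C\|_1}$. When $1-C$ is invertible,
\begin{equation}\label{rankone}
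\det(1-C+x\otimes y)=\det(1-C)\left(1+\ip{y}{(1-C)^{-1}x}\right).
\end{equation}

\subsection{Representations}

A \emph{representation} of $X$ consists of a Hilbert space $H$, vectors
$\xi,\eta\in H$ and bounded operators $D_a$ for $a\in\A$, such that
\begin{equation*}
P(w)=\ip{\xi}{D_w\eta},\qquad\text{where }D_w=D_{w_1}\cdots D_{w_n}.
\end{equation*}
It has \emph{index} $r$ if $D_w$ is Hilbert-Schmidt whenever $|w|=r$. The
process is of \emph{Hilbert-Schmidt type} if it has a representation of some
index. A finite dimensional representation always qualifies, so every
function of a finite Markov chain is of this type. We set
\begin{equation*}
S=\sum_{a\in\A}D_a,\qquad \Pi=\eta\otimes\xi .
\end{equation*}

\begin{prop}\label{necessary}
An $r$-block factor has a representation of index $r$.
\end{prop}

\begin{proof}
Take $H=L^2([0,1]^r)$, $\xi=\eta=1$ and
\begin{equation*}
(D_a\psi)(u_1,\ldots,u_r)=\mathbf{1}[f(u_1,\ldots,u_r)=a]
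\int_0^1\psi(u_2,\ldots,u_{r+1})\,du_{r+1}.
\end{equation*}
Then $\ip{1}{D_w1}=P(w)$. If $|w|=r$, then $D_w$ is an integral operator from
the variables $u_{r+1},\ldots,u_{2r}$ to the variables $u_1,\ldots,u_r$, with
kernel bounded by $1$.
\end{proof}

Call a representation \emph{reduced} if the sets $\{D_w\eta\}$ and
$\{D_w^*\xi\}$ are both total.

\begin{prop}\label{reduced}
A process with a representation of index $r$ has a reduced one of index $r$.
In a reduced representation of a $k$-dependent process,
\begin{equation}\label{Sident}
S\eta=\eta,\qquad S^*\xi=\xi,\qquad S^j=\Pi\quad\text{for all }j\geq k.
\end{equation}
\end{prop}

\begin{proof}
Restrict to the closed span of the $D_w\eta$. Then divide by the closed
invariant subspace of those $x$ with $\ip{\xi}{D_wx}=0$ for all $w$. Neither
step increases a Hilbert-Schmidt norm, and the result is reduced. By
totality, the identities $\sum_aP(ua)=P(u)=\sum_aP(au)$ and \eqref{kdep} give
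$S\eta=\eta$, $S^*\xi=\xi$ and $S^k=\Pi$. Finally $S\Pi=\Pi$.
\end{proof}

\subsection{Non-commutative symmetric functions}\label{nsym}

Let $\A=\{0,1\}$. Identify a word $w$ of length $n-1$ with the composition of
$n$ whose descents are the positions of the $0$s, and let $\s_w$ be the
corresponding ribbon Schur function \cite{GKLLRT}. Appending $0$ or $1$ to $w$
concatenates or attaches one cell, and the product rule is
$\s_u\s_v=\s_{u0v}+\s_{u1v}$. So $X$ is one-dependent exactly when
$\phi(\s_w)=P(w)$ defines an algebra homomorphism. It is then determined by
the values $\phi(\h_{n+1})=P(1^n)$, which we collect in the series
\begin{equation*}
g(z)=\sum_{n\geq0}P(1^n)z^n,\qquad h(z)=\sum_{n\geq0}\phi(\h_n)z^n=1+zg(z).
\end{equation*}
We call $g$ the \emph{run series} of $X$.

\section{$q$-Analogs of finitely dependent processes}

\subsection{A deformation at each position}

For real $q$ let $T_q=qI+\frac{1-q}{d}J$, where $J$ is the $d\times d$ matrix
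of ones. On words of length $n$, define
\begin{equation*}
P^q=(T_q\otimes T_q\otimes\cdots\otimes T_q)\,P .
\end{equation*}
For $d=2$ this is a change of basis of the kind in \cite[Section 4]{BZ}, with
the same matrix at every position. Since $T_qT_t=T_{qt}$, we have
$(P^t)^q=P^{qt}$.

For $0\leq q\leq1$, $P^q$ is the law of the process $X^q$ in which each symbol
of $X$ is independently kept with probability $q$, and is otherwise
\emph{erased} and replaced by a uniform letter. This process is $k$-dependent
when $X$ is. For $q>1$ the values of $P^q$ may be negative.

Given a representation of $X$, set
\begin{equation}\label{Dq}
D^q_a=qD_a+\frac{1-q}{d}S .
\end{equation}
Then $\sum_aD_a^q=S$ and $P^q(w)=\ip{\xi}{D^q_w\eta}$. Each $D^q_w$ is a linear
combination of the $D_{w'}$ with $|w'|=|w|$, so the index is preserved.
Applying this with $q$ and with $1/q$ proves the following.

\begin{prop}\label{invariant}
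For $0<q\leq1$, the process $X^q$ is of Hilbert-Schmidt type if and only if
$X$ is.
\end{prop}

The factorization at erased positions has a second consequence.

\begin{prop}\label{regular}
If $X$ is $k$-dependent and $0<q<1$, then $X^q$ is regular.
\end{prop}

\begin{proof}
Condition (R1) holds with $\delta=(1-q)/d$. For (R2), fix $w$ of length $n$.
For $G\subseteq\{1,\ldots,n\}$, let $p_G(u,v)$ be the probability that $X^q$
reads $uwv$, with $w$ in positions $1,\ldots,n$, and that $G$ is the set of
kept positions among these. Write $p_G=p_G(\emptyset,\emptyset)$, so that
$p_G(u,v)\leq p_G$. The quantity
\begin{equation*}
\Delta=P^q(uwv)P^q(w)-P^q(uw)P^q(wv)
\end{equation*}
is equal to
\begin{equation}\label{twosums}
\sum_{G,G'}p_G(u,v)\,p_{G'}-\sum_{G,G'}p_G(u,\emptyset)\,p_{G'}(\emptyset,v).
\end{equation}

Fix $\lfloor n/k\rfloor$ disjoint segments of $k$ consecutive positions in
$\{1,\ldots,n\}$. If $G$ misses a segment, then by $k$-dependence $p_G(u,v)$
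is a product of two factors. One depends on $u$ and the part of $G$ to the
left of the segment, the other on $v$ and the part to the right. When $G$ and
$G'$ miss a common segment, exchange their parts to the right of the first
such segment. This involution matches the corresponding terms of the two sums
in \eqref{twosums}. Hence $|\Delta|\leq\sum p_Gp_{G'}$, summed over the pairs
that miss no common segment.

For $i\notin G$ we have $p_{G\cup\{i\}}\leq(q/\delta)\,p_G$. So under the
probability distribution $p_G/P^q(w)$, a position is erased with probability
at least $\gamma=\delta/(\delta+q)$, whatever the status of the others.
Revealing the segments one at a time gives
\begin{equation*}
|\Delta|\leq(1-\gamma^{2k})^{\lfloor n/k\rfloor}P^q(w)^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{A criterion for block factors}

\begin{thm}\label{main}
A regular finitely dependent process is a block factor if and only if it is
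of Hilbert-Schmidt type.
\end{thm}

One direction is Proposition \ref{necessary}. The other needs three lemmas.
The first passes from single matrix coefficients to the trace norm.

\begin{lem}\label{compact}
Let $M_a$, $a\in\A$, be bounded operators on a Hilbert space, with $M_w$
Hilbert-Schmidt for $|w|=r$. Let $\mathcal U$ and $\mathcal V$ be total sets.
Let $p$ be a positive function on words with $p(aw),p(wa)\geq\delta p(w)$ for
some $\delta>0$. Suppose that for every $x\in\mathcal U$ and
$y\in\mathcal V$ the sequence
\begin{equation*}
\max_{|w|=n}\ |\ip{y}{M_wx}|/p(w)
\end{equation*}
is bounded (respectively, tends to $0$). Then the sequence
\begin{equation*}
\mu_n=\max_{|w|=n}\|M_w\|_1/p(w),\qquad n\geq2r,
\end{equation*}
is bounded (respectively, tends to $0$).
\end{lem}

\begin{proof}
Each $\mu_n$ is finite. Let $K=\max_{|u|=r}\|M_u\|_2$ and choose
$\varepsilon>0$ with $2\varepsilon K\delta^{-2r}\leq1/2$. By totality there
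are orthogonal projections $E$ and $F$, onto the spans of finite subsets of
$\mathcal V$ and $\mathcal U$, such that
\begin{equation*}
\|(1-E)M_u\|_2\leq\varepsilon,\qquad\|M_u(1-F)\|_2\leq\varepsilon
\qquad\text{for all }|u|=r.
\end{equation*}
Write $w=uw'v$ with $|u|=|v|=r$. The decomposition
$M_w=EM_wF+(1-E)M_w+EM_w(1-F)$ gives
\begin{equation*}
\|M_w\|_1\leq\|EM_wF\|_1+2\varepsilon K\|M_{w'}\| .
\end{equation*}
The first term is at most a constant times the largest $|\ip{y}{M_wx}|$ with
$x,y$ in the two finite subsets. Also $p(w)\geq\delta^{2r}p(w')$. Therefore
$\mu_n\leq e_n+\frac12\mu_{n-2r}$ for $n\geq4r$, where $e_n$ is bounded
(respectively, tends to $0$). The conclusion follows.
\end{proof}

The second lemma writes the operator of a long word as an average of
operators of rank one, and does so for parameters on both sides of $1$.

\begin{lem}\label{vectors}
Let $X$ be regular and $k$-dependent, with a reduced representation of index
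$r$. There is an integer $s\geq1$ such that for every $N\geq s$ the following
holds for all $t$ sufficiently close to $1$. We have $P^t(w)>0$ for
$|w|\leq N$. Moreover, to each word $w$ with $s\leq|w|\leq N$ one can attach a
bounded random pair of vectors $(\alpha_w,\beta_w)$, taking countably many
values, such that

\noindent
(a) $\ip{\xi}{\alpha_w}=\ip{\beta_w}{\eta}=1$;

\noindent
(b) $P^t(w)\,\E[\alpha_w\otimes\beta_w]=D^t_w$;

\noindent
(c) $\ip{\beta}{D^t_c\alpha}>0$ whenever $|c|=k$, $\beta$ is a value of some
$\beta_w$, and $\alpha$ is a value of some $\alpha_{w'}$.
\end{lem}

\begin{proof}
Whenever $P^t(w)\neq0$, define
\begin{equation*}
\bar\alpha_w=\frac{D^t_w\eta}{P^t(w)},\qquad
\bar\beta_w=\frac{(D^t_w)^*\xi}{P^t(w)},\qquad
C_w=\frac{D^t_w}{P^t(w)}-\bar\alpha_w\otimes\bar\beta_w .
\end{equation*}
Then $\ip{\xi}{\bar\alpha_w}=\ip{\bar\beta_w}{\eta}=1$, $C_w\eta=0$ and
$C_w^*\xi=0$. For $|w|\geq2r$ set $\rho_w=\|C_w\|_1^{1/2}$.

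First let $t=1$. Apply Lemma \ref{compact} with $M_a=D_a$, $p=P$,
$\mathcal U=\{D_v\eta\}$ and $\mathcal V=\{D_u^*\xi\}$. The matrix
coefficients are $P(uwv)\leq P(w)$, so $\|D_w\|/P(w)$ is bounded. Hence the
vectors $\bar\alpha_w$ and $\bar\beta_w$ are bounded.

Apply the lemma again on the exterior square $\wedge^2H$, with
$M_a=\wedge^2D_a$, $p=P^2$, and the wedge products of pairs of the same
vectors. The inner product is
\begin{equation*}
\ip{y\wedge y'}{x\wedge x'}=\ip{y}{x}\ip{y'}{x'}-\ip{y}{x'}\ip{y'}{x},
\end{equation*}
so the matrix coefficients are
\begin{equation*}
P(uwv)P(u'wv')-P(uwv')P(u'wv).
\end{equation*}
Divided by $P(w)^2$, these tend to $0$ uniformly in $w$ by (R2). Thus
$\|\wedge^2D_w\|_1/P(w)^2\to0$. Now
\begin{equation*}
P(w)^2\ip{y}{C_wx}=\ip{\xi\wedge y}{(\wedge^2D_w)(\eta\wedge x)},
\end{equation*}
and the maps $x\mapsto\eta\wedge x$ and $y\mapsto\xi\wedge y$ are bounded. It
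follows that $\rho_w\to0$ as $|w|\to\infty$.

By \eqref{gap}, for $|c|=k$ we have
\begin{equation*}
\ip{\bar\beta_w}{D_c\bar\alpha_{w'}}=\frac{P(wcw')}{P(w)P(w')}\geq\delta^k .
\end{equation*}
So there is $s\geq2r$ such that, at $t=1$,
\begin{equation}\label{room}
\ip{\bar\beta_w}{D^t_c\bar\alpha_{w'}}>\|D^t_c\|
\left(\rho_w\|\bar\alpha_{w'}\|+\|\bar\beta_w\|\rho_{w'}+\rho_w\rho_{w'}\right)
\end{equation}
whenever $|w|,|w'|\geq s$ and $|c|=k$.

For $|w|\geq2r$ the operator $D^t_w$ is a polynomial in $t$ with trace class
coefficients. Both sides of \eqref{room} are therefore continuous at $t=1$.
Once $N$ is fixed, the inequalities \eqref{room} with $s\leq|w|,|w'|\leq N$
and the inequalities $P^t(w)>0$ with $|w|\leq N$ are finite in number. They
all hold for $t$ near $1$.

Fix such a $t$ and write $C_w=\sum_js_j\,x_j\otimes y_j$ as in Section
\ref{ops}. Since $C_w^*\xi=0$ and $C_w\eta=0$, we have $x_j\perp\xi$ and
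$y_j\perp\eta$. Choose $j$ with probability $s_j/\rho_w^2$, choose an
independent fair sign $\epsilon$, and put
\begin{equation*}
\alpha_w=\bar\alpha_w+\epsilon\rho_wx_j,\qquad
\beta_w=\bar\beta_w+\epsilon\rho_wy_j .
\end{equation*}
If $C_w=0$, take $(\alpha_w,\beta_w)=(\bar\alpha_w,\bar\beta_w)$. Then (a)
holds by orthogonality. We have
$\E[\alpha_w\otimes\beta_w]=\bar\alpha_w\otimes\bar\beta_w+C_w$, which is (b).
Finally (c) follows from \eqref{room}.
\end{proof}

The third lemma supplies the erasures.

\begin{lem}\label{markers}
Let $m>L\geq1$, and let $(V_i)_{i\in\Z}$ be independent and uniform on
$\{1,\ldots,m\}$. There is a translation invariant rule of bounded range that
uses $V$ to declare each site kept or erased, and to declare some kept sites
markers, so that

\noindent
(a) the sites are erased independently, each with probability $L/m$;

\noindent
(b) distinct markers are at distance more than $L$;

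\noindent
(c) every kept site is within distance $L$ of a marker.
\end{lem}

\begin{proof}
Enlarge the set $\{V_{i+1},\ldots,V_{i+L}\}$ to a set $Z_i$ with exactly $L$
elements by adding the smallest unused values. Erase $i$ if $V_i\in Z_i$.
Given $(V_j)_{j>i}$, this has probability exactly $L/m$. The status of every
site $j>i$ is a function of those variables, so (a) follows.

Two kept sites at distance at most $L$ have different values of $V$. For
$v=1,\ldots,m$ in turn, declare a kept site $i$ with $V_i=v$ to be a marker if
no marker from an earlier round is within distance $L$. This gives (b) and
(c). There are $m$ rounds, so the rule has bounded range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be regular and $k$-dependent, with a reduced representation of index
$r$. Take $s$ from Lemma \ref{vectors} and set $L=s+k$ and $N=5L$. These
numbers do not depend on $m$. Choose $m>L$ so large that Lemma \ref{vectors}
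applies to
\begin{equation*}
t=1/q,\qquad\text{where }q=1-L/m .
\end{equation*}
Take the erasures and markers of Lemma \ref{markers}.

\vskip .1in
\noindent
\emph{Cutting the line.} Call a site \emph{dead} if it lies in a run of at
least $k$ consecutive erased sites, and \emph{live} otherwise. Almost surely
the maximal live intervals are finite. They contain all the kept sites and
are separated by at least $k$ sites.

If $i$ is a marker and all of $[i-s,i+k+s-1]$ is live, call $[i,i+k-1]$ a
\emph{joint}. The maximal intervals of live sites outside the joints are the
\emph{blocks}. By Lemma \ref{markers}(b), a maximal live interval is either a
single block, or an alternation of blocks and joints that begins and ends
with a block. In the second case all of its blocks have length at least $s$.

Every block has length less than $N$. Indeed, suppose that $[a,a+5L-1]$ is
live. It contains a kept site in $[a+2L,a+2L+k-1]$, and hence a marker $i$ in
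$[a+L,a+3L+k-1]$. Then $[i-s,i+k+s-1]\subseteq[a,a+5L-1]$, so a joint begins
at $i$.

\vskip .1in
\noindent
\emph{Sampling.} Give every site further independent randomness, and let each
block or joint use the randomness at its leftmost site. Fill a block of
length $n$ with a word $w$ chosen with probability $P^t(w)$. These numbers are
positive and have sum $\ip{\xi}{S^n\eta}=1$. If $n\geq s$, also draw the pair
$(\alpha_w,\beta_w)$.

Suppose a joint has the vector $\beta$ from the block on its left and the
vector $\alpha$ from the block on its right. Fill it with the word $c$ chosen
with probability $\ip{\beta}{D^t_c\alpha}$. These numbers are positive by
Lemma \ref{vectors}(c). By \eqref{Sident} and Lemma \ref{vectors}(a), their
sum is $\ip{\beta}{\Pi\alpha}=1$.

This defines a letter $Y_i$ at every live site. Let $X'_i=Y_i$ at kept sites,
and let $X'_i$ be a fresh uniform letter at erased sites. Every step is
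translation invariant and has bounded range, so $X'$ is a block factor.

\vskip .1in
\noindent
\emph{The law of $X'$.} Condition on $V$. The probability that a maximal live
interval receives the word $y=w_1c_1w_2\cdots c_{p-1}w_p$, cut according to
its blocks and joints, is
\begin{equation*}
\prod_{j=1}^pP^t(w_j)\cdot\E\prod_{j=1}^{p-1}\ip{\beta_j}{D^t_{c_j}\alpha_{j+1}},
\end{equation*}
where the $(\alpha_j,\beta_j)$ are independent copies of
$(\alpha_{w_j},\beta_{w_j})$. If $p=1$ this is $P^t(y)$. If $p>1$, then by
Lemma \ref{vectors}(a) the product inside the expectation equals
\begin{equation*}
\ip{\xi}{(\alpha_1\otimes\beta_1)D^t_{c_1}(\alpha_2\otimes\beta_2)\cdots
D^t_{c_{p-1}}(\alpha_p\otimes\beta_p)\eta}.
\end{equation*}
By independence and Lemma \ref{vectors}(b), the probability is again
$\ip{\xi}{D^t_y\eta}=P^t(y)$.

Different live intervals are filled independently. If consecutive ones are
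separated by $g_1,g_2,\ldots\geq k$ sites, then by \eqref{Sident} they receive
the words $y_1,\ldots,y_l$ with probability
\begin{equation*}
\prod_jP^t(y_j)=\ip{\xi}{D^t_{y_1}S^{g_1}D^t_{y_2}\cdots S^{g_{l-1}}D^t_{y_l}\eta}.
\end{equation*}
Apply this to the live intervals that meet $[1,n]$, and sum over the letters
at all sites other than the kept sites of $[1,n]$. Using $\sum_aD^t_a=S$,
$S\eta=\eta$ and $S^*\xi=\xi$, we obtain
\begin{equation*}
\Pr(X'_1\cdots X'_n=w\mid V)=\ip{\xi}{M_1\cdots M_n\eta},\qquad
M_i=\begin{cases}D^t_{w_i}&\text{if $i$ is kept,}\\ S/d&\text{if $i$ is erased.}\end{cases}
\end{equation*}
The sites are kept independently with probability $q$. Averaging over $V$
therefore replaces each $M_i$ by
\begin{equation*}
qD^t_{w_i}+\frac{1-q}{d}S=D^{qt}_{w_i}=D_{w_i}.
\end{equation*}
Hence $X'$ has the law of $X$.
\end{proof}

Combining the theorem with Propositions \ref{invariant} and \ref{regular}
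gives a statement with no regularity hypothesis.

\begin{cor}\label{noise}
Let $X$ be finitely dependent and $0<q<1$. Then $X^q$ is a block factor if
and only if $X$ is of Hilbert-Schmidt type. In particular the answer does not
depend on $q$, and it is affirmative whenever $X$ has a finite dimensional
representation.
\end{cor}

\subsection{An example from determinantal processes}

For a measurable function $f$ from the circle to $[0,1]$, there is a process
on $\{0,1\}$ with
\begin{equation*}
\Pr(X_i=1\text{ for all }i\in I)=\det\big(\hat f(j-i)\big)_{i,j\in I}
\end{equation*}
for every finite set $I$ \cite{LS}. It is $\ell$-dependent if $f$ is a
trigonometric polynomial of degree $\ell$. Lyons and Steif asked whether it is
then an $(\ell+1)$-block factor, and Broman \cite{Br} proved this for
$\ell=1$. The next result treats all degrees when $f$ avoids $0$ and $1$,
without controlling the block length.

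\begin{cor}\label{det}
If $f$ is a trigonometric polynomial with $0<f<1$ everywhere, then its
determinantal process is a block factor.
\end{cor}

\begin{proof}
Choose $0<q<1$ so that $f_0=(f-\frac{1-q}{2})/q$ has values in $[0,1]$. Let
$Y$ be the process of $f_0$, and $K$ the $n\times n$ Toeplitz matrix of
$f_0$. By inclusion-exclusion, the probability that $Y$ reads $w$ is the
determinant whose $i$th row is that of $K$ if $w_i=1$, and that of $I-K$ if
$w_i=0$. By linearity in each row, $Y^q$ is the process of $f$.

Expand this banded determinant one row at a time. After $i$ rows, all columns
up to $i-\ell$ must have been used. Record which of the columns
$i-\ell+1,\ldots,i+\ell$ have been used, counting columns with non-positive
index as used. The sign and the entry contributed by the next row depend only
on this record, the column chosen relative to $i$, and $w_{i+1}$. The initial
and final records are fixed. This is a finite dimensional representation of
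$Y$ over $\mathbb C$, and we may regard $\mathbb C^j$ as a real Hilbert space.
Now apply Corollary \ref{noise}.
\end{proof}

\section{$q,\theta$-Analogs of coin tossing}

In this section $\A=\{0,1\}$. A power series is \emph{meromorphic of finite
order} if it is the expansion at $0$ of a quotient of two entire functions of
finite order.

\begin{thm}\label{binary}
A one-dependent process on $\{0,1\}$ is of Hilbert-Schmidt type if and only
if its run series $g$ is meromorphic of finite order. If it is an $r$-block
factor, then $g$ is a quotient of entire functions of order at most $2r$.
\end{thm}

\begin{proof}
Suppose there is a representation of index $r$. Then $K=D_1^{2r}$ is of trace
class. With $x(z)=\sum_{j<2r}z^jD_1^j\eta$, equation \eqref{rankone} gives, for
small $z$,
\begin{equation*}
g(z)=\ip{\xi}{(1-z^{2r}K)^{-1}x(z)}
=\frac{\det(1-z^{2r}K+x(z)\otimes\xi)}{\det(1-z^{2r}K)}-1 .
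\end{equation*}
Both determinants are entire and are bounded by $\exp(C(1+|z|^{2r}))$. With
Proposition \ref{necessary}, this proves one implication and the last
statement.

Conversely, let $g=F/Q$ with $F$ and $Q$ entire of finite order. After
multiplying both by $\overline{Q(\bar z)}$ and cancelling a monomial, we may
assume that they have real coefficients and that $Q(0)=1$. For some
$\varepsilon>0$ their $j$th coefficients are $O(j!^{-2\varepsilon})$. Let $H$
be the Hilbert space of real series $f=\sum f_jz^j$ with
$\sum f_j^2\,j!^{2\varepsilon}<\infty$. It contains $F$ and $(Q-1)/z$. Define
\begin{equation*}
D_1f=\frac{f-f(0)Q}{z}=\frac{f-f(0)}{z}-f(0)\frac{Q-1}{z}.
\end{equation*}
This is a weighted shift with weights $j^{-\varepsilon}$ plus an operator of
rank one, so it lies in $S_p$ for $p>1/\varepsilon$.

Passing from $f/Q$ to $(D_1f)/Q$ removes the constant term and divides by
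$z$. Hence, with $\eta=F$ and $\xi=1$, we have
$\ip{\xi}{D_1^n\eta}=P(1^n)$. Put $D_0=\Pi-D_1$, which also lies in $S_p$.
Both $P(w)$ and $\ip{\xi}{D_w\eta}$ satisfy the recurrence
$P(u0v)=P(u)P(v)-P(u1v)$. They are therefore equal, by induction on the
number of $0$s.
\end{proof}

To produce examples we change basis once more at each position. Given a word
$w$ of length $n$, put $\sigma_i=2w_i-1$. Given a real series
$b(y)=\sum_{j\geq1}b_jy^j$, define
\begin{equation}\label{Pb}
P_b(w)=2^{-n}\sum_{\mathcal I}\ \prod_{I\in\mathcal I}
\Big(b_{|I|}\prod_{i\in I}\sigma_i\Big),
\end{equation}
where $\mathcal I$ runs over the families of pairwise disjoint non-empty
intervals in $\{1,\ldots,n\}$. Summing over one letter removes the families
that cover its position, so $P_b(u0v)+P_b(u1v)=P_b(u)P_b(v)$. Taking $w=1^n$
in \eqref{Pb} shows that the run series satisfies
\begin{equation}\label{gb}
\frac1{g(2y)}=1-y-b(y),\qquad\text{that is,}\qquad
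b(y)=1-y\,\frac{h(2y)+1}{h(2y)-1}.
\end{equation}
Thus every one-dependent process on $\{0,1\}$ has law $P_b$ for a unique $b$,
and $g$ is meromorphic of finite order exactly when $b$ is. The fair coin has
$b=0$. The matrix $T_q$ multiplies each $\sigma_i$ by $q$, so the $q$-analog
replaces $b(y)$ by $b(qy)$.

\begin{lem}\label{small}
If $|b_j|\leq5^{-j}$ for all $j$, then $P_b$ is the law of a regular
one-dependent process.
\end{lem}

\begin{proof}
Assume first only that $|b_j|\leq4^{-j}$. Fix a word and let
$Z_n=2^nP_b(w_1\cdots w_n)$, with $Z_0=1$. Then
\begin{equation*}
Z_n=Z_{n-1}+\sum_{j=1}^nb_j\,\sigma_{n-j+1}\cdots\sigma_n\,Z_{n-j}.
\end{equation*}
Suppose that $Z_i\geq Z_{i-1}/2>0$ for $1\leq i<n$. The sum is then at most
$\sum_j4^{-j}2^{j-1}Z_{n-1}\leq Z_{n-1}/2$ in absolute value, so
$Z_n\geq Z_{n-1}/2$. Hence $P_b$ is positive and defines a one-dependent
process.

If $|b_j|\leq5^{-j}$, then $P_b$ is the $q$-analog of such a process with
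$q=4/5$, and Proposition \ref{regular} applies.
\end{proof}

The twisting in \cite[Section 3.1]{BZ} is built from the convolution of the
identity with the antipode scaled by $q$. Composing a homomorphism $\phi$ with
this map replaces its series $h(x)$ by $h(x)/h(qx)$. We start from the series
$(1+x)/(1-x)$ of the fair coin and allow an arbitrary real exponent in place
of $-1$. Set
\begin{equation*}
h_{q,\theta}(z)=\frac{1+x}{1-x}\left(\frac{1+qx}{1-qx}\right)^{\theta},\qquad
x=\frac{z}{2(1+\theta q)} .
\end{equation*}
The scaling makes the coefficient of $z$ equal to $1$.

\begin{prop}\label{qtheta}
Let $\theta$ be real, $q>0$ and $q\max(1,|\theta|)\leq1/100$. Then
$h_{q,\theta}$ is the series $h$ of a regular one-dependent process on
$\{0,1\}$. This process is a block factor if and only if $\theta\in\Z$.
\end{prop}

\begin{proof}
Put $\lambda=1+\theta q$, $x=y/\lambda$ and $\tau=\tanh(\theta\artanh(qx))$.
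By \eqref{gb} and the addition formula for $\coth$,
\begin{equation*}
b(y)=1-y\coth\big(\artanh x+\theta\artanh(qx)\big)
=1-\lambda\,\frac{1+x\tau}{1+\tau/x}.
\end{equation*}
For $|y|\leq5$ we have $|x|\leq5.06$. It follows that $|\tau/x|\leq0.011$ and
$|x\tau|\leq0.29$. So $b$ is holomorphic on this disc, with
\begin{equation*}
|b(y)|\leq\frac{0.011+0.01+1.01\cdot0.29}{0.989}<1 .
\end{equation*}
Cauchy's estimate gives $|b_j|\leq5^{-j}$, and Lemma \ref{small} provides the
process.

If $\theta\in\Z$, the run series is rational, and Theorems \ref{main} and
\ref{binary} show that the process is a block factor. If $\theta\notin\Z$, the
logarithmic derivative of $h_{q,\theta}$ is a rational function with the
non-integral residue $-\theta$ at the point where $x=1/q$. So $h_{q,\theta}$
has no meromorphic extension to the plane. By Theorem \ref{binary} the
process is not an $r$-block factor for any $r$.
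\end{proof}

The same coordinates show that the block length cannot be bounded in terms of
the alphabet and the range of dependence, and that the failure in Proposition
\ref{qtheta} occurs near every process.

\begin{prop}
For every $r$ there is a one-dependent process on $\{0,1\}$ that is a block
factor but not an $r$-block factor.
\end{prop}

\begin{proof}
Take an integer $p>2r$ and $b(y)=\exp((y/5)^p)-1$. Lemma \ref{small} gives a
regular process, and by \eqref{gb} the function $1/g$ is entire of order $p$.
The process is a block factor by Theorems \ref{main} and \ref{binary}. An
entire function of order $p$ is not a quotient of entire functions of order
at most $2r$, so the process is not an $r$-block factor.
\end{proof}

\begin{prop}
Let $X$ be a one-dependent process on $\{0,1\}$ and let $0<\varepsilon<1$.
There is a one-dependent process on $\{0,1\}$ that is not a block factor, and
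that can be coupled to differ from $X$ at each site with probability at most
$\varepsilon$.
\end{prop}

\begin{proof}
We may assume that $X$ is a block factor, so that its series $b^X$ is
meromorphic. Let $Y$ be an independent copy of the process of Proposition
\ref{qtheta} with $\theta=1/2$. At each site independently, use $Y_i$ with
probability $\varepsilon$ and $X_i$ otherwise. The result is one-dependent.

By \eqref{Pb}, the expectation of $\prod_{i\in G}\sigma_i$ is the sum of
$\prod_Ib_{|I|}$ over the partitions of $G$ into intervals. For the new
process, each interval is assigned either to $X$ or to $Y$. Its series is
therefore $b^X((1-\varepsilon)y)+b^Y(\varepsilon y)$, which is not
meromorphic. Theorem \ref{binary} finishes the proof.
\end{proof}

\section{Appendix: Probabilities of short words for $h_{q,\theta}$}

Let $\kappa=(1+\theta q^3)/(1+\theta q)^3$. The series $b$ is even, with
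$b_2=(\kappa-1)/3$, and \eqref{Pb} gives the following values.

\begin{equation*}
\left[\begin{array}{l|c}
0,\ 1&1/2\\
\noalign{\medskip}00,\ 11&(2+\kappa)/12\\
\noalign{\medskip}01,\ 10&(4-\kappa)/12\\
\noalign{\medskip}000,\ 111&(1+2\kappa)/24\\
\noalign{\medskip}001,\ 011,\ 100,\ 110&1/8\\
\noalign{\medskip}010,\ 101&(5-2\kappa)/24
\end{array}\right]
\end{equation*}

\begin{thebibliography}{99}

\bibitem{AGK} J.~Aaronson, D.~Gilat and M.~Keane, On the structure of
1-dependent Markov chains, J. Theoret. Probab. {\bf 5} (1992), 545--561.

\bibitem{AGKV} J.~Aaronson, D.~Gilat, M.~Keane and V.~de Valk, An algebraic
construction of a class of one-dependent processes, Ann. Probab. {\bf 17}
(1989), 128--143.

\bibitem{BZ} N.~Bergeron and M.~Zabrocki, $q$ and $q,t$-analogs of
non-commutative symmetric functions, Discrete Math. {\bf 298} (2005), 79--103.

\bibitem{BDF} A.~Borodin, P.~Diaconis and J.~Fulman, On adding a list of
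numbers (and other one-dependent determinantal processes), Bull. Amer. Math.
Soc. {\bf 47} (2010), 639--670.

\bibitem{Br} E.~I.~Broman, One-dependent trigonometric determinantal processes
are two-block-factors, Ann. Probab. {\bf 33} (2005), 601--609.

\bibitem{BGM} R.~M.~Burton, M.~Goulet and R.~Meester, On 1-dependent processes
and $k$-block factors, Ann. Probab. {\bf 21} (1993), 2157--2168.

\bibitem{CT} N.~Chandgotia and A.~Thorat, Finitely dependent processes on
subshifts, arXiv: {\tt 2605.02226}.

\bibitem{EKP} R.~Ehrenborg, S.~Kitaev and P.~Perry, A spectral approach to
consecutive pattern-avoiding permutations, J. Comb. {\bf 2} (2011), 305--353.

\bibitem{GKLLRT} I.~M.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S.~Retakh
and J.-Y.~Thibon, Noncommutative symmetric functions, Adv. Math. {\bf 112}
(1995), 218--348.

\bibitem{HL} A.~E.~Holroyd and T.~M.~Liggett, Finitely dependent coloring,
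Forum Math. Pi {\bf 4} (2016), e9.

\bibitem{HSW} A.~E.~Holroyd, O.~Schramm and D.~B.~Wilson, Finitary coloring,
Ann. Probab. {\bf 45} (2017), 2867--2898.

\bibitem{IL} I.~A.~Ibragimov and Yu.~V.~Linnik, Independent and Stationary
Sequences of Random Variables, Wolters-Noordhoff, 1971 (Russian edition 1965).

\bibitem{IM} C.~T.~Ionescu Tulcea and G.~Marinescu, Th\'eorie ergodique pour
des classes d'op\'erations non compl\`etement continues, Ann. of Math. {\bf 52}
(1950), 140--147.

\bibitem{KM} S.~Karlin and J.~McGregor, Coincidence probabilities, Pacific J.
Math. {\bf 9} (1959), 1141--1164.

\bibitem{LS} R.~Lyons and J.~E.~Steif, Stationary determinantal processes:
phase multiplicity, Bernoullicity, entropy, and domination, Duke Math. J.
{\bf 120} (2003), 515--575.

\bibitem{Ma} F.~Mat\'u\v{s}, On two-block-factor sequences and one-dependence,
Proc. Amer. Math. Soc. {\bf 124} (1996), 1237--1242.

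\bibitem{PP} A.~Polishchuk and L.~Positselski, Quadratic Algebras, University
Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, The repulsive lattice gas, the
independent-set polynomial, and the Lov\'asz local lemma, J. Stat. Phys.
{\bf 118} (2005), 1151--1261.

\bibitem{Si} B.~Simon, Trace Ideals and Their Applications, second edition,
Amer. Math. Soc., 2005.

\bibitem{Sp} Y.~Spinka, Finitely dependent processes are finitary, Ann. Probab.
{\bf 48} (2020), 2088--2117.

\bibitem{V1} V.~de Valk, Hilbert space representations of $m$-dependent
processes, Ann. Probab. {\bf 21} (1993), 1550--1570.

\bibitem{V2} V.~de Valk, One-Dependent Processes: Two-Block-Factors and Non
Two-Block-Factors, CWI Tracts, Amsterdam, 1994.

\end{thebibliography}
\end{document}
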